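\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Eb}{\overline{\mathsf E}}
\newcommand{\I}{\mathsf I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Regularity and classification of maximally mixed equilibria]{Regularity and classification of maximally mixed equilibria of two-dimensional perfect fluids}
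\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every long time limit of a two-dimensional perfect fluid has the initial energy and lies in the weak-$*$ closure of the orbit of the initial vorticity. Dolce and Drivas showed that the minimizers of a strictly convex Casimir under these constraints are minimal flows in the sense of Shnirelman, hence equilibria with a bounded monotone profile. We prove that, unless the datum is itself a minimal flow, the Lagrange multiplier of the Casimir never vanishes. Every minimizer is therefore continuous, and it is Lipschitz if the Casimir is uniformly convex, which is optimal. Under the same hypothesis the constraints are always met by a real analytic minimal flow. Finally, we answer in the negative the question of whether every minimal flow minimizes some strictly convex Casimir. Below the energy of the constant vorticity state, the minimizers are exactly the continuous minimal flows. Above it, they need not even be dense among the minimal flows.
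\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\RR^2$ be a bounded, simply connected domain with smooth boundary. The vorticity of a perfect fluid filling $M$ obeys
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=-\nabla^\perp\psi_\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and the streamfunction solves $-\Delta\psi_\omega=\omega$ with $\psi_\omega|_{\partial M}=0$. (Its sign is opposite to the one in \cite{DD}.) For $\omega_0\in L^\infty(M)$ there is a unique global solution \cite{Yu}, and it conserves the energy and the Casimirs
\[
\E(\omega)=\frac12\int_M\omega\psi_\omega,\qquad \I_f(\omega)=\int_Mf(\omega).
\]
As $t\to\infty$ the vorticity may form ever finer filaments, so one studies the set $\Omega_+(\omega_0)$ of its weak-$*$ limit points. The energy passes to these limits, whereas convex Casimirs may drop.

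Let $\cO_\eta$ be the orbit of $\eta\in L^\infty(M)$ under the area preserving diffeomorphisms isotopic to the identity, and let $\cC(\eta)=\overline{\cO_\eta}^*$ be its weak-$*$ closure. With $\E_0=\E(\omega_0)$ and $\cO_{\omega_0,\E_0}=\cO_{\omega_0}\cap\{\E=\E_0\}$, we have
\begin{equation}\label{incl}
\Omega_+(\omega_0)\subset\overline{\cO_{\omega_0,\E_0}}^*\subset\cA:=\cC(\omega_0)\cap\{\E=\E_0\}.
\end{equation}
We write $\omega\preceq\eta$ if $\omega\in\cC(\eta)$, and $\omega\sim\eta$ if the two functions are equimeasurable, that is, rearrangements of each other. The mean of $\eta$ is denoted by $\bar\eta$, and we set
\[
a=\essinf\omega_0,\qquad b=\esssup\omega_0,\qquad \Eb=\E(\bar\omega_0).
\]
There are two ways of saying that a state is maximally mixed. The first is due to Shnirelman \cite{Sh}, the second to Dolce and Drivas \cite{DD}.

\begin{definition}
A vorticity $\omega$ is a \emph{minimal flow} if every $\zeta\preceq\omega$ with $\E(\zeta)=\E(\omega)$ satisfies $\zeta\sim\omega$.
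\end{definition}

\begin{definition}
Let $f:[a,b]\to\RR$ be continuous and strictly convex. An element of $\cA$ is \emph{$f$-minimal} if it minimizes $\I_f$ on $\cA$. It is a \emph{Casimir minimizer} if it is $f$-minimal for some such $f$.
\end{definition}

Shnirelman proved that minimal flows exist in $\cA$ and are equilibria of the form $\omega=F(\psi_\omega)$, with $F$ bounded and monotone. The main theorem of \cite{DD} states that $f$-minimal flows exist and are minimal flows, and it characterizes them through an unconstrained functional
\begin{equation}\label{DDfunc}
\I_{\Phi+\alpha f}(\omega)-\beta\E(\omega)+\gamma\int_M\omega,\qquad \Phi\ \text{convex},\quad(\alpha,\beta)\neq(0,0).
\end{equation}
Three matters were left open there.
\begin{itemize}
\item The case $\alpha=0$ could not be excluded, and $F$ was not known to be continuous \cite[Remarks 1.5 and 5.7]{DD}.
\item It was not known when $\cA$ contains a smooth equilibrium \cite[Question 3.2]{DD}.
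\item It was not known whether every minimal flow is a Casimir minimizer \cite[Remark 1.7]{DD}.
\end{itemize}
We resolve all three. If $\omega_0$ is a minimal flow, then $\cA$ consists of stationary rearrangements of $\omega_0$, and no smoothing can occur. This turns out to be the only obstruction. In particular, the first two theorems below apply to every datum which is not an equilibrium. We abbreviate $\psi_*=\psi_{\omega_*}$. In \S\ref{sec:min} we prove the following.

\begin{theorem}\label{thm1}
Suppose that $\omega_0\in L^\infty(M)$ is not a minimal flow. There is a constant $C_0=C_0(M,\omega_0)$ with the following property. Let $f:[a,b]\to\RR$ be continuous and strictly convex, and let $\omega_*$ be any $f$-minimal flow. Then there is a number $\beta$, with the same sign as $\E_0-\Eb$ and with $|\beta|\le C_0\big(\I_f(\omega_0)-\I_f(\bar\omega_0)\big)$, such that:
\begin{itemize}
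\item[(i)] $\omega_*=F(\psi_*)$ for a \emph{continuous} monotone function $F$. If $f(s)-\frac\mu2s^2$ is convex for some $\mu>0$, then $F$ has Lipschitz constant at most $|\beta|/\mu$, and so $\omega_*\in C^{0,1}(\overline M)$.
\item[(ii)] There is a convex Lipschitz function $\Phi$ on $[a,b]$, with $\I_\Phi(\omega_*)=\I_\Phi(\omega_0)$, such that $\omega_*$ is the unique minimizer of
\begin{equation}\label{func}
\I_{\Phi+f}(\omega)-\beta\int_M\psi_*\omega
\end{equation}
among all measurable $\omega:M\to[a,b]$. If $\E_0\le\Eb$, the same holds for $\I_{\Phi+f}-\beta\E$, and $\omega_*$ is the only $f$-minimal flow.
\item[(iii)] $\omega_*$ belongs to the smaller set $\overline{\cO_{\omega_0,\E_0}}^*$ of \eqref{incl}, as does every minimal flow in $\cA$.
\end{itemize}
\end{theorem}

\begin{remark}[Optimality]
Part (ii) says that one can always take $\alpha=1$, the linear term being absorbed into $\Phi$. In part (i), Lipschitz cannot be improved to $C^1$, even for the enstrophy. For $\E_0>\Eb$, the energy does have to be linearized in \eqref{func}: if \eqref{DDfunc} is read with $\alpha\ge0$, as the multiplier rule requires, then $\omega_*$ need not minimize any such functional. Both examples are in Appendix \ref{app}.
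\end{remark}

Our second result, proved in \S\ref{sec:an}, shows that there are always much smoother minimal flows. Call a minimal flow \emph{analytic} if it is constant, or if $\omega=F(\psi_\omega)$ with $F:\RR\to\RR$ real analytic and $F'$ nowhere zero. Such a vorticity is smooth on $\overline M$ and real analytic in $M$ \cite{Mo}.

\begin{theorem}\label{thm2}
Suppose that $\omega_0\in L^\infty(M)$ is not a minimal flow. Then $\cA$ contains an analytic minimal flow. Moreover, for every minimal flow $\omega_*\in\cA$ there are analytic minimal flows in $\cA$ converging in $L^2$ to a minimal flow $\omega_\infty\sim\omega_*$. If $\E_0\le\Eb$, then $\omega_\infty=\omega_*$.
\end{theorem}

\begin{remark}[Isolation from smooth equilibria]
By Theorem \ref{thm1}(iii) and Theorem \ref{thm2}, the set $\overline{\cO_{\omega_0,\E_0}}^*$ contains a smooth equilibrium for \emph{every} smooth $\omega_0$, and an analytic one for every bounded non-stationary $\omega_0$. By contrast, the orbit $\cO_{\omega_0}$ itself may contain no smooth equilibrium \cite{GK}.
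\end{remark}

We now compare the two notions of maximal mixing. Put $Q_\omega(c)=\int_M(\omega-c)_+$. Suppose that $\E_0>\Eb$ and that $\omega_*\in\cA$ is a continuous minimal flow, with infimum $a_*$ and supremum $b_*$. Its inverse profile and its \emph{contact set} are
\[
p(c)=\sup\{\psi_*(y):\omega_*(y)<c\},\quad a_*<c<b_*,\qquad Z=\{c\in(a_*,b_*):Q_{\omega_*}(c)=Q_{\omega_0}(c)\}.
\]
Let $f_*$ be a continuous convex function on $[a_*,b_*]$ whose second derivative is the restriction of the measure ${\rm d}p$ to $(a_*,b_*)\setminus Z$.

\begin{theorem}\label{thm3}
Let $\omega_0\in L^\infty(M)$.
\begin{itemize}
\item[(i)] All minimal flows in $\cA$ are Casimir minimizers if and only if $\omega_0$ is a minimal flow or $\E_0=\Eb$.
\item[(ii)] Suppose that $\omega_0$ is not minimal and $\E_0<\Eb$. A minimal flow in $\cA$ is a Casimir minimizer if and only if it is continuous. Such flows are $L^2$-dense among the minimal flows in $\cA$.
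\item[(iii)] Suppose that $\omega_0$ is not minimal and $\E_0>\Eb$. Every Casimir minimizer $\omega_*$ is continuous and minimizes $\I_{f_*}$ on $\{\omega\in\cA:a_*\le\omega\le b_*\}$. Conversely, a minimal flow in $\cA$ with these two properties is a Casimir minimizer, provided that $Z$ has empty interior.
\item[(iv)] There is $c_M>0$, depending only on $M$, such that if $\bar\omega_0=0$ and $0<\E_0\le c_M\|\omega_0\|_{L^1}^2$, then some relatively weak-$*$ open subset of $\cA$ contains analytic minimal flows but no Casimir minimizer.
\end{itemize}
\end{theorem}

\begin{remark}
Regions of constant vorticity, which were singled out in \cite[Remark 1.7]{DD}, are no obstacle in (ii); only jumps are. Part (iv) shows that above $\Eb$ no regularity assumption suffices, and neither does the strict monotonicity of $F$ suggested in the same remark. The proviso in (iii) holds automatically if the essential range of $\omega_0$ is nowhere dense, for instance for finitely many patches. Indeed, the distributions of $\omega_*$ and $\omega_0$ agree on any open interval contained in $Z$.
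\end{remark}

The main difficulty is Theorem \ref{thm1} for $\E_0>\Eb$, where the problem is not convex. If the multiplier degenerates, we show that $\psi_*$ is constant on a set of positive measure and that $F$ jumps at this level. Moving a small amount of vorticity onto this plateau costs less energy than it gains through the logarithmic singularity of the Green's function, and this contradicts minimality. The same singularity drives Theorem \ref{thm3}(iv), proved in \S\ref{sec:conv}: for every Casimir, a concentrated dipole is beaten by one of two monopoles of opposite signs.

\section{Connection to statistical hydrodynamics}

Minimizing a convex Casimir at fixed energy goes back to the selective decay principle \cite{BH} and to the statistical theories discussed in \cite{Bo} and \cite[\S2]{DD}. The problem on $\cA$ differs in having infinitely many inequality constraints. They are handled in \cite{DD} by a multiplier rule of Rakotoson and Serre \cite{RS}, which allows $\alpha=0$. We keep these constraints in the convex set $\cC(\omega_0)$ and introduce a multiplier for the energy alone. That constrained minimizers need not minimize the corresponding free energy is known as inequivalence of ensembles \cite{EHT,Bo}. Theorem \ref{thm3}(iv) is a phenomenon of the same kind, in which all convex Casimirs fail at once.

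The closest later work that we know of is by Coti Zelati and Delgadino \cite{CZD}. For a vortex patch in a disk and the Boltzmann entropy, they prove that the free energy has a unique maximizer and that the maximal entropy is strictly concave in the energy. Theorem \ref{thm1} concerns arbitrary data and Casimirs on a general domain, and it makes no such claim of concavity. Variations which decrease a convex Casimir at fixed energy also appear in \cite{EFN}, where they exclude weak return to a given equilibrium.

The extremizers of the energy on a rearrangement class, which are the data excluded from Theorem \ref{thm1}, were studied by Burton \cite{Bu} and by Burton and McLeod \cite{BM}. Recently Cao, Wang and Wang \cite{CWW} proved that energy maximizing patches have analytic boundaries. Our use of maximality in Proposition \ref{nondeg} is in the spirit of the second variation arguments of \cite{MW,CWW}.

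\section{Some questions}

The classification in Theorem \ref{thm3} is incomplete in one respect.

\begin{question}
What is the exact criterion in Theorem \ref{thm3}(iii) when the contact set contains an interval? In this case we prove only the necessity of the stated conditions.
\end{question}

If $\omega_0$ is not minimal and $\E_0\le\Eb$, the flows of Theorem \ref{thm2} are Casimir minimizers. Above $\Eb$ they need not be.

\begin{question}
If $\omega_0$ is not minimal and $\E_0>\Eb$, is there always a smooth Casimir minimizer?
\end{question}

\section{The weak-$*$ closure of the orbit}

\subsection{Preliminaries}
For bounded $\omega$ and $h$,
\begin{equation}\label{quad}
\E(\omega+h)=\E(\omega)+\int_M\psi_\omega h+\E(h),\qquad 2\E(h)=\sup_{0\ne\phi\in H^1_0}\frac{(\int_Mh\phi)^2}{\int_M|\nabla\phi|^2}.
\end{equation}
In particular $\E$ is strictly convex. We have $\psi_\omega\in W^{2,q}(M)$ for all $q<\infty$, and weak-$*$ convergence of vorticities implies convergence of their streamfunctions in $C^1(\overline M)$. Applying \cite[Lemma 7.7]{GT} twice gives
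\begin{equation}\label{plateau}
\omega=0\quad\text{a.e.\ on every level set of }\psi_\omega.
\end{equation}
Let $\omega^\sharp$ be the nonincreasing rearrangement of $\omega$ on $(0,|M|)$, and put $m_\omega(s)=\int_0^s\omega^\sharp$. Each of $Q_\omega$ and $m_\omega$ determines the distribution of $\omega$. We use the following classical description of $\cC(\eta)$; see \cite{Ry65,BG} and \cite[Proposition 4.1 and its proof]{DD}.

\begin{proposition}\label{maj}
For $\omega,\eta\in L^\infty(M)$ with the same mean, the following are equivalent: $\omega\preceq\eta$; $Q_\omega\le Q_\eta$; $m_\omega\le m_\eta$; $\I_g(\omega)\le\I_g(\eta)$ for all convex $g$; $\omega=K\eta$ for a bistochastic operator $K$.
\end{proposition}

Thus $\cC(\eta)$ is convex and weak-$*$ compact, and it contains $\bar\eta$, all rearrangements of $\eta$, and the averages of its elements over finite partitions. If $\eta$ takes only two values, $\cC(\eta)$ consists of all functions with mean $\bar\eta$ lying between these values. We record four further facts.

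First, let $g$ be convex and continuous on $[a,b]$, and let $\omega,\zeta$ take values in $[a,b]$ and have the same mean. Taylor's formula gives
\begin{equation}\label{taylor}
\I_g(\omega)-\I_g(\zeta)=\int_{(a,b)}(Q_\omega-Q_\zeta)\dd g''.
\end{equation}
So if $\zeta\preceq\omega$ and $g$ is strictly convex, then $\I_g(\zeta)=\I_g(\omega)$ only when $\zeta\sim\omega$.

Second, for any bounded $v$ there is a measure preserving $\sigma:M\to(0,|M|)$ with $v=v^\sharp\circ\sigma$ \cite{Ry70}. By the Hardy--Littlewood inequality, $\zeta\mapsto\int_Mv\zeta$ attains its maximum on $\cC(\eta)$ at the rearrangement $\eta^\sharp\circ\sigma$.

Third, put $T_\lambda\zeta=\bar\zeta+\lambda(\zeta-\bar\zeta)$. Since $Q_{T_\lambda\zeta}\le\lambda Q_\zeta+(1-\lambda)Q_{\bar\zeta}$,
\begin{equation}\label{strict}
Q_{T_\lambda\zeta}<Q_\eta\quad\text{on }(\essinf\eta,\esssup\eta)\qquad\text{if }\zeta\preceq\eta,\ 0\le\lambda<1.
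\end{equation}

Fourth, $m_{\eta-\bar\eta}$ is concave, vanishes at both endpoints, and has maximum $\frac12\|\eta-\bar\eta\|_{L^1}$. If $h$ has mean zero, then $m_h(s)\le\|h\|_{L^\infty}\min\{s,|M|-s\}$. Hence
\begin{equation}\label{ball}
\bar\eta+h\preceq\eta\qquad\text{if }\bar h=0,\quad\|h\|_{L^\infty}\le\frac{\|\eta-\bar\eta\|_{L^1}}{2|M|}.
\end{equation}

\subsection{Minimal flows as energy extremizers}
Let $\E_+(\eta)$ and $\E_-(\eta)$ be the maximum and the minimum of $\E$ on $\cC(\eta)$. By \eqref{quad}, a maximizer $\omega$ also maximizes $\zeta\mapsto\int_M\psi_\omega\zeta$ on $\cC(\eta)$, and a minimizer $\omega$ maximizes $\zeta\mapsto-\int_M\psi_\omega\zeta$. Parts (a) and (b) below are essentially Shnirelman's division of minimal flows into energy excessive, energy deficient and neutral ones \cite{Sh}; see also \cite{Bu}.

\begin{lemma}\label{extr}
\emph{(a)} The energy has a unique minimizer on $\cC(\eta)$, and every maximizer is a rearrangement of $\eta$.

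\emph{(b)} A vorticity $\omega$ is a minimal flow if and only if $\E(\omega)\in\{\E_-(\omega),\E_+(\omega)\}$. A minimal flow with $\E(\omega)=\E(\bar\omega)$ is constant.

\emph{(c)} For $e>\E(\bar\eta)$, the minimal flows in $\cC(\eta)\cap\{\E=e\}$ form a weak-$*$ compact set.
\end{lemma}

\begin{proof}
(a) The minimizer is unique by strict convexity. If $\omega$ is a maximizer, \eqref{quad} gives $\int_M\psi_\omega(\zeta-\omega)\le-\E(\zeta-\omega)<0$ for all other $\zeta\in\cC(\eta)$. So $\omega$ is the only maximizer of a linear functional, and hence a rearrangement of $\eta$.

(b) Extremizers are minimal by (a). If $\E_-(\omega)<\E(\omega)<\E_+(\omega)$, there is $\zeta\preceq\omega$ with $\E(\zeta)\ne\E(\omega)$ such that $\E(\omega)$ lies between $\E(\bar\omega)$ and $\E(\zeta)$. Then $\E(T_\lambda\zeta)=\E(\omega)$ for some $\lambda\in[0,1)$. As $T_\lambda\zeta\not\sim\omega$ by \eqref{strict}, $\omega$ is not minimal. The last assertion follows from $\bar\omega\preceq\omega$.

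(c) Let $\omega_n$ be such minimal flows, converging weak-$*$ to $\omega$. By (b), $\E_+(\omega_n)=e$. A bistochastic operator $K$ is bounded on $L^2$, so $\E(K\omega)=\lim\E(K\omega_n)\le e=\E(\omega)$. Thus $\omega$ is minimal.
\end{proof}

In particular, $\omega_0$ is not a minimal flow exactly when $\E_-(\omega_0)<\E_0<\E_+(\omega_0)$.

\subsection{Moving vorticity between two points}
The next lemma uses Shnirelman's variation, as in \cite[\S5.3]{DD}, but keeps track of the Casimir. Given a measurable $\omega$, let $N$ be the set of points $x$ for which
\[
A_r(x)=\{z\in M:|z-x|<r,\ |\omega(z)-\omega(x)|<r\}
\]
has positive measure for every $r>0$. Almost every point lies in $N$, and so does every point of $\overline M$ at which $\omega$ is defined and continuous. We denote one-sided derivatives by $g'_\pm$.

\begin{lemma}\label{transfer}
Let $\eta$ take values in $[a,b]$, let $g$ be convex and continuous on $[a,b]$, and let $v\in C(\overline M)$. Suppose that $\omega$ minimizes $\I_g(\zeta)-\int_Mv\zeta$ over $\zeta\in\cC(\eta)$. Then, for $x,y\in N$,
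\begin{equation}\label{tr}
v(y)-g'_+(\omega(y))\le v(x)-g'_-(\omega(x))
\end{equation}
in each of the following cases: \emph{(a)} $\omega(x)>\omega(y)$; \emph{(b)} $\omega(x)$ and $\omega(y)$ lie in an open interval $J$ on which $Q_\omega<Q_\eta$.
\end{lemma}

\begin{proof}
In both cases $\omega(x)>a$ and $\omega(y)<b$, and we may assume $x\ne y$. For small $r$ put
\[
h=|A_r(y)|^{-1}\one_{A_r(y)}-|A_r(x)|^{-1}\one_{A_r(x)}.
\]
If $0<t\le r/\|h\|_{L^\infty}$, every convex function $k$ satisfies
\begin{equation}\label{kvar}
\I_k(\omega+th)-\I_k(\omega)\le t\big[k'_+(\omega(y)+2r)-k'_-(\omega(x)-2r)\big].
\end{equation}
In case (a) the right side is nonpositive for small $r$, so $\omega+th\preceq\omega$. In case (b), on the set $\{h\neq0\}$ both $\omega$ and $\omega+th$ take values in a compact interval $J'\subset J$. Then $Q_{\omega+th}=Q_\omega$ outside $J'$, and $Q_{\omega+th}\le Q_\omega+2t$ on $J'$. In either case $\omega+th\in\cC(\eta)$ for small $t>0$. Minimality and \eqref{kvar} now give
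\[
\int_Mvh\le g'_+(\omega(y)+2r)-g'_-(\omega(x)-2r),
\]
and we let $r\to0$.
\end{proof}

\begin{lemma}\label{linear}
Let $\omega\in\cC(\eta)$, and let $v=\psi_\omega$ or $v=-\psi_\omega$. Suppose that $\omega$ maximizes $\zeta\mapsto\int_Mv\zeta$ on $\cC(\eta)$. Then there is a measure preserving $\sigma$ with $\omega=\omega^\sharp\circ\sigma$ and $v=v^\sharp\circ\sigma$. On each component of $\{m_\omega<m_\eta\}$, the function $v^\sharp$ is constant and $\omega^\sharp=0$.
\end{lemma}

\begin{proof}
Lemma \ref{transfer} with $g=0$ shows that $\omega(x)>\omega(y)$ implies $v(x)\ge v(y)$ on $N$. As in \cite[Lemma 5.4]{DD}, both $\omega$ and $v$ are therefore nondecreasing functions of $w=\omega+v$ on $N$. Any $\sigma$ with $w=w^\sharp\circ\sigma$ proves the first claim. Next,
\[
0\ge\int_Mv\,(\eta^\sharp\circ\sigma-\omega)=\int_0^{|M|}v^\sharp\,(m_\eta-m_\omega)'\dd s=\int_0^{|M|}(m_\eta-m_\omega)\dd(-v^\sharp).
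\]
So the nonnegative measure ${\rm d}(-v^\sharp)$ vanishes where $m_\omega<m_\eta$. We conclude by \eqref{plateau}.
\end{proof}

\subsection{Approximation at constant energy}
The two closed sets in \eqref{incl}, whose equality is the subject of \cite[Question 3.4]{DD}, can differ only in states which are not mixed at all.

\begin{proposition}\label{const}
If $\omega_0$ is not a minimal flow, every $\omega\in\cA$ with $\omega\not\sim\omega_0$ belongs to $\overline{\cO_{\omega_0,\E_0}}^*$.
\end{proposition}

\begin{proof}
For $\chi\in C_c^\infty(M)$ let $\phi_t$ be the flow of $\nabla^\perp\chi$, and put $B_\chi(\zeta)=\int_M\zeta\,\nabla^\perp\chi\cdot\nabla\psi_\zeta$. Since $\zeta\circ\phi_t^{-1}-\zeta=O(t)$ in $H^{-1}$ and $\psi_\zeta\in C^1$, \eqref{quad} gives
\begin{equation}\label{flow}
\E(\zeta\circ\phi_t^{-1})=\E(\zeta)+tB_\chi(\zeta)+o(t).
\end{equation}

\noindent$\diamond$ \textsc{Step 1.} Suppose that $\zeta\in\cA$ and $B_\chi(\zeta)\neq0$, and take $\zeta_n\in\cO_{\omega_0}$ converging weak-$*$ to $\zeta$. For each small $t>0$, the numbers $\E(\zeta_n\circ\phi_{\pm t}^{-1})-\E_0$ have opposite signs when $n$ is large. So there are $t_n\to0$ with $\E(\zeta_n\circ\phi_{t_n}^{-1})=\E_0$ for large $n$. These functions converge weak-$*$ to $\zeta$, whence $\zeta\in\overline{\cO_{\omega_0,\E_0}}^*$.

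\noindent$\diamond$ \textsc{Step 2.} It remains to approximate $\omega$ by such $\zeta$. We choose three elements of $\cC(\omega_0)$.

Let $\zeta_-$ minimize the energy. Then $\E<\E_0$ on the segment $(\omega,\zeta_-]$, and $B_\chi(\zeta_-)=0$ for all $\chi$ by \eqref{flow}. Let $\zeta_+\sim\omega_0$ maximize $\zeta\mapsto\int_M\psi_\omega\zeta$. Since $\zeta_+\neq\omega$, \eqref{quad} gives $\E>\E_0$ on $(\omega,\zeta_+]$. Finally, let $h=-\Delta w$, where $w\in C^\infty_c(M)$ equals $x_1^3+x_1x_2$ on a small disk. Then $\nabla^\perp w\cdot\nabla h\not\equiv0$, so we can fix $\chi$ with $B_\chi(h)\ne0$. For small $\eps>0$, the function $\zeta_0=\bar\omega_0+\eps h$ lies in $\cC(\omega_0)$ by \eqref{ball} and satisfies $B_\chi(\zeta_0)\neq0$.

Let $S\subset\cC(\omega_0)$ be a convex polytope of dimension at least two containing $\omega,\zeta_\pm,\zeta_0$, and let $V$ be its affine hull. Intersect the relative interior of $S$ with any ball centered at $\omega$. On this convex open subset of $V$ the function $\E-\E_0$ takes both signs, so the subset contains a nonempty open piece of the ellipsoid $V\cap\{\E=\E_0\}$. Suppose that $B_\chi$ vanished on this piece. By analytic continuation it would vanish on the whole ellipsoid. Being a polynomial of degree at most two, it would equal $c\,(\E-\E_0)$ on $V$ for a constant $c$. Evaluating at $\zeta_-$ gives $c=0$, which contradicts $B_\chi(\zeta_0)\ne0$.
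\end{proof}

\section{Characterization of the minimizers}\label{sec:min}

\subsection{Nondegeneracy}
The key fact is that an energy excessive minimal flow can be a critical point of the energy on $\cC(\eta)$ only if it is a global maximizer.

\begin{proposition}\label{nondeg}
Let $\omega\in\cC(\eta)$ be a minimal flow with $\E(\bar\eta)<\E(\omega)<\E_+(\eta)$. Then there is $\zeta\in\cC(\eta)$ such that $\int_M\psi_\omega(\zeta-\omega)>0$.
\end{proposition}

\begin{proof}
Write $\psi=\psi_\omega$ and suppose that there is no such $\zeta$. By Lemma \ref{extr}, $\E(\omega)=\E_+(\omega)$. We will contradict this.

\noindent$\diamond$ \textsc{Step 1: a plateau with a jump.} Since $\E_+(\omega)<\E_+(\eta)$, the set $\{m_\omega<m_\eta\}$ has a component $(s_1,s_2)$. By Lemma \ref{linear}, on this interval $\omega^\sharp=0$ and $\psi^\sharp$ equals a constant $t_0$. So the set $P=\{\psi=t_0\}$ has positive measure, and $\omega=0$ a.e.\ on $P$. As $\omega\not\equiv0$, either $s_1>0$ or $s_2<|M|$. Replacing $(\omega,\eta)$ by $(-\omega,-\eta)$ if necessary, we assume $s_1>0$.

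On $(s_1,s_2)$ we have $m_\eta>m_\omega=m_\eta(s_1)$, so $\theta:=\eta^\sharp(s_1+)>0$. The nonnegative function $m_\eta-m_\omega$ vanishes at $s_1$, so its left derivative there is nonpositive. Hence $\omega^\sharp(s_1-)\ge\eta^\sharp(s_1-)\ge\theta$. By \eqref{plateau}, the set $\{\sigma<s_1\}$ coincides with $\{\psi>t_0\}$ up to a null set. Therefore
\begin{equation}\label{jump}
|\{\psi>t_0\}|>0,\qquad\omega\ge\theta\quad\text{a.e.\ on }\{\psi>t_0\}.
\end{equation}

\noindent$\diamond$ \textsc{Step 2: vorticity just above the plateau.} For small $\delta>0$, the function $w=\min\{(\psi-t_0)_+,\delta\}$ vanishes on $P$ and equals $\delta$ on a fixed set of positive measure. By the Poincar\'e inequality,
\[
\delta\lesssim\|w-\bar w\|_{L^1}\lesssim\|\nabla w\|_{L^1}\le\|\nabla\psi\|_{L^\infty}\,|\{t_0<\psi<t_0+\delta\}|.
\]
So there is $c_1>0$ with $|\{t_0<\psi<t_0+\delta\}|\ge c_1\delta$ for all small $\delta$.

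\noindent$\diamond$ \textsc{Step 3: the competitor.} Let $D_r$ be the disk of radius $r$ about a density point of $P$ in $M$, and put $P_r=P\cap D_r$. For small $r$, Step 2 provides a set
\[
U_r\subset\{t_0<\psi<t_0+|P_r|/c_1\},\qquad|U_r|=|P_r|.
\]
Let $h=\theta(\one_{P_r}-\one_{U_r})$. For convex $g$, \eqref{jump} gives
\[
\I_g(\omega+h)-\I_g(\omega)=\int_{U_r}\Big(\big[g(\theta)-g(0)\big]-\big[g(\omega)-g(\omega-\theta)\big]\Big)\le0,
\]
so $\omega+h\preceq\omega$. The linear change of the energy is
\[
\int_M\psi h=-\theta\int_{U_r}(\psi-t_0)\ge-\frac{\theta}{c_1}|P_r|^2 .
\]
To bound the quadratic change, fix $L>1$. Let $\phi$ equal $1$ on $D_r$, vanish outside $D_{Lr}$, and be harmonic in between, so that $\int|\nabla\phi|^2=2\pi/\log L$. At a density point, $|U_r\cap D_{Lr}|\le|D_{Lr}\setminus P|=o(|P_r|)$ as $r\to0$. Hence $\int_Mh\phi\ge(1-o(1))\theta|P_r|$, and \eqref{quad} yields
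\[
\E(\omega+h)-\E(\omega)\ge|P_r|^2\Big((1-o(1))\frac{\theta^2\log L}{4\pi}-\frac\theta{c_1}\Big).
\]
This is positive if $L$ is large and then $r$ is small, which contradicts $\E(\omega)=\E_+(\omega)$.
\end{proof}

\subsection{The multiplier of the energy}
In view of \S\ref{sec:an} we allow functionals more general than Casimirs. Call $\Psi:\cC(\eta)\to\RR$ a \emph{mixing functional} if it is convex and weak-$*$ lower semicontinuous, and if $\zeta\preceq\omega$ implies $\Psi(\zeta)\le\Psi(\omega)$, with equality only when $\zeta\sim\omega$. By \eqref{taylor}, every strictly convex Casimir is a mixing functional.

\begin{proposition}\label{mult}
Let $\E_-(\eta)<e<\E_+(\eta)$ and $e\neq\E(\bar\eta)$. There is $\kappa=\kappa(M,\eta,e)>0$ such that the following holds for every mixing functional $\Psi$. The minimum of $\Psi$ on $\cC(\eta)\cap\{\E=e\}$ is attained, and every minimizer $\omega_*$ is a minimal flow. Moreover, there is $\beta$ with the sign of $e-\E(\bar\eta)$ and with $0<\kappa|\beta|\le\Psi(\eta)-\Psi(\bar\eta)$ such that
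\begin{equation}\label{lin}
\Psi(\omega)-\Psi(\omega_*)\ge\beta\int_M\psi_*(\omega-\omega_*)\qquad\text{for all }\omega\in\cC(\eta).
\end{equation}
\end{proposition}

\begin{proof}
The constraint set is nonempty and compact, so a minimizer $\omega_*$ exists. It is a minimal flow by the definition of a mixing functional. Let $\omega\in\cC(\eta)$ be such that $e$ lies between $\E(\bar\eta)$ and $\E(\omega)$. Then $\E(T_\lambda\omega)=e$ for some $\lambda\in[0,1]$, and so $\Psi(\omega)\ge\Psi(T_\lambda\omega)\ge\Psi(\omega_*)$. Define the convex function
\[
\Gamma(\omega)=\begin{cases}\E(\omega)-e&\text{if }e<\E(\bar\eta),\\ \int_M\psi_*(\omega_*-\omega)&\text{if }e>\E(\bar\eta).\end{cases}
\]
In the second case $\Gamma(\omega)\le0$ implies $\E(\omega)\ge e$, by \eqref{quad}. So in both cases $\omega_*$ minimizes $\Psi$ on $\cC(\eta)\cap\{\Gamma\le0\}$.

We claim that $\min_{\cC(\eta)}\Gamma\le-\kappa$, with $\kappa>0$ independent of $\Psi$ and $\omega_*$. In the first case take $\kappa=e-\E_-(\eta)$. In the second, the function
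\[
\omega\mapsto\max_{\zeta\in\cC(\eta)}\int_M\psi_\omega(\zeta-\omega)
\]
is weak-$*$ continuous. By Proposition \ref{nondeg} it is positive on the compact set of Lemma \ref{extr}(c), and we let $\kappa$ be its minimum there.

We thus have a convex problem with one constraint satisfying Slater's condition. Hence there is $\ell\ge0$ with $\Psi+\ell\Gamma\ge\Psi(\omega_*)$ on $\cC(\eta)$. Evaluating at a minimizer of $\Gamma$ gives $\ell\kappa\le\Psi(\eta)-\Psi(\bar\eta)$. Evaluating at $\bar\eta$ gives $\ell>0$, because $\Psi(\bar\eta)<\Psi(\omega_*)$. In the second case we have obtained \eqref{lin} with $\beta=\ell$. In the first, evaluate at $\omega_*+t(\omega-\omega_*)$, use the convexity of $\Psi$ and \eqref{quad}, divide by $t$, and let $t\to0^+$. This gives \eqref{lin} with $\beta=-\ell$.
\end{proof}

\subsection{Regularity and unconstrained characterization}
\begin{proof}[Proof of Theorem \ref{thm1}]
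Casimir minimizers are minimal flows by \eqref{taylor}. A minimal flow in $\cA$ cannot be a rearrangement of $\omega_0$, since $\omega_0$ would then be minimal too. So (iii) follows from Proposition \ref{const}.

If $\E_0=\Eb$, then $\omega_*=\bar\omega_0$, and we take $\beta=0$, $F$ constant and $\Phi(s)=-f'_+(\bar\omega_0)s$. Assume from now on that $\E_0\neq\Eb$. Take $\beta$ from Proposition \ref{mult}, and put $C_0=1/\kappa$ and $v=\beta\psi_*$. By \eqref{lin}, Lemma \ref{transfer} applies with $g=f$.

\noindent$\diamond$ \textsc{Step 1: continuity.} If $x,y\in N$ and $\omega_*(x)>\omega_*(y)$, then
\begin{equation}\label{modulus}
0<f'_-(\omega_*(x))-f'_+(\omega_*(y))\le v(x)-v(y).
\end{equation}
By strict convexity and compactness, for each $\delta>0$ the middle term has a positive lower bound when $\omega_*(x)-\omega_*(y)\ge\delta$. So on $N$ the vorticity is a nondecreasing, uniformly continuous function of $v$. The set $v(N)$ is dense in the interval $v(\overline M)$. This function therefore extends to the interval, and then by constants to $\RR$. If $f-\frac\mu2s^2$ is convex, the middle term of \eqref{modulus} is at least $\mu(\omega_*(x)-\omega_*(y))$. This proves (i).

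We now use the representative $\omega_*\in C(\overline M)$, for which $N=\overline M$. Its range is an interval $[a_*,b_*]$ with $a_*<b_*$.

\noindent$\diamond$ \textsc{Step 2: the function $\Phi$.} Define
\[
\varphi(c)=\sup\{v(y)-f'_+(\omega_*(y)):\omega_*(y)<c\}\qquad\text{for }a_*<c<b,
\]
and $\varphi(c)=\varphi(a_*+)$ for $a<c\le a_*$. This function is nondecreasing. It is bounded below by $\min v-f'_+(a_*)$. It is bounded above because, by \eqref{tr}, the terms with $\omega_*(y)<b_*$ are at most $\max v-f'_-(b_*)$, while terms with $\omega_*(y)=b_*$ occur only if $b_*<b$. So $\Phi(s)=\int_a^s\varphi$ is convex and Lipschitz.

We claim that $\varphi$ is constant on each component $J$ of $\{Q_{\omega_*}<Q_{\omega_0}\}$. This is clear if $J$ does not meet $[a_*,b_*]$. Otherwise, Lemma \ref{transfer}(b) provides a number $\gamma_J$ with
\begin{equation}\label{gammaJ}
v-f'_+(\omega_*)\le\gamma_J\le v-f'_-(\omega_*)\qquad\text{on }\omega_*^{-1}(J).
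\end{equation}
Both inequalities are equalities at the points $x$ such that $f$ is differentiable at $\omega_*(x)$, and these values are dense in $J\cap[a_*,b_*]$. Let $c\in J$ with $c>a_*$. A point of equality with $\omega_*(x)<c$ shows that $\varphi(c)\ge\gamma_J$. Conversely, every term in the supremum is at most $\gamma_J$. This follows from \eqref{gammaJ} if $\omega_*(y)\in J$, and from \eqref{tr} with the same $x$ if $\omega_*(y)$ lies below $J$. So $\varphi=\gamma_J$ on $J\cap(a_*,b)$, and hence on $J$. The claim and \eqref{taylor} give $\I_\Phi(\omega_*)=\I_\Phi(\omega_0)$.

\noindent$\diamond$ \textsc{Step 3: minimization.} Fix $x$ and put $c=\omega_*(x)$. We check that
\begin{equation}\label{subdiff}
v(x)\le(\Phi+f)'_+(c)\ \text{ if }c<b,\qquad(\Phi+f)'_-(c)\le v(x)\ \text{ if }c>a.
\end{equation}
The first inequality holds by the definition of $\varphi$. The second follows from \eqref{tr} when $c>a_*$. If $c=a_*>a$, then $Q_{\omega_*}(c)=\int_M(\omega_0-c)<Q_{\omega_0}(c)$. So $c$ lies in some component $J$, and the inequality follows from \eqref{gammaJ}.

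By \eqref{subdiff}, $\omega_*(x)$ is the unique minimizer on $[a,b]$ of $s\mapsto(\Phi+f)(s)-v(x)s$. Integrating in $x$ proves the assertion about \eqref{func}. If $\beta\le0$, then by \eqref{quad} the functional $\I_{\Phi+f}-\beta\E$ equals \eqref{func} plus $|\beta|\E(\omega-\omega_*)$ plus a constant, so it has the same unique minimizer. Since $\I_\Phi\le\I_\Phi(\omega_*)$ and $\E=\E_0$ on $\cA$, no other element of $\cA$ is $f$-minimal.
\end{proof}

\section{Analytic minimal flows}\label{sec:an}

We replace the constraints $Q_\omega\le Q_\eta$ by a penalty on finitely many analytic Casimirs, and we use a barrier to keep the vorticity away from its extreme values.

\begin{proposition}\label{analytic}
If $\E_-(\eta)<e<\E_+(\eta)$, then $\cC(\eta)$ contains an analytic minimal flow with energy $e$.
\end{proposition}

\begin{proof}
If $e=\E(\bar\eta)$, take $\bar\eta$. Otherwise, choose $\zeta\in\cC(\eta)$ such that $e$ lies strictly between $\E(\bar\eta)$ and $\E(\zeta)$. There are $0<\lambda_0<\lambda_1<1$ such that $\xi=T_{\lambda_0}\zeta$ has energy $e$, and $e$ still lies strictly between $\E(\bar\eta)$ and $\E(T_{\lambda_1}\zeta)$. Let $[a_1,b_1]\subset(\essinf\eta,\esssup\eta)$ contain the values of $T_{\lambda_1}\zeta$. Let $\eta_1$ have mean $\bar\eta$ and take only the values $a_1$ and $b_1$. Then $\xi\in\cC(\eta_1)$ and $\E_-(\eta_1)<e<\E_+(\eta_1)$.

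By \eqref{strict}, there is $\delta>0$ with $Q_\xi\le Q_\eta-4\delta$ on $[a_1,b_1]$. Put $\eps=\delta/|M|$, and choose $c_1,\dots,c_n\in[a_1,b_1]$ so that every point of this interval is within $\eps$ of one of them. Define
\[
g_0(s)=(s-a_1)\log(s-a_1)+(b_1-s)\log(b_1-s),\qquad g_i(s)=\eps\log\big(1+{\rm e}^{(s-c_i)/\eps}\big).
\]
For $i\geq1$, the function $g_i$ is convex and real analytic, and $0\le g_i(s)-(s-c_i)_+\le\eps$. For $k>0$,
\[
\Psi(\omega)=\I_{g_0}(\omega)+k\sum_{i=1}^n\big(\I_{g_i}(\omega)-\I_{g_i}(\xi)\big)_+^2
\]
is a mixing functional on $\cC(\eta_1)$. Let $\omega_*$ minimize it on $\cC(\eta_1)\cap\{\E=e\}$. By Proposition \ref{mult}, $\omega_*$ is a minimal flow and satisfies \eqref{lin} on $\cC(\eta_1)$ with some $\beta\neq0$.

We first check that $\omega_*\preceq\eta$ for large $k$. Comparison with $\xi$ bounds the penalty term by $\I_{g_0}(\xi)-\I_{g_0}(\bar\eta)$. So if $k$ is large,
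\[
Q_{\omega_*}(c_i)\le\I_{g_i}(\omega_*)\le\I_{g_i}(\xi)+\delta\le Q_\xi(c_i)+2\delta\le Q_\eta(c_i)-2\delta\qquad\text{for }1\le i\le n.
\]
Both $Q_{\omega_*}$ and $Q_\eta$ are $|M|$-Lipschitz, so $Q_{\omega_*}\le Q_\eta$ on $[a_1,b_1]$. Outside this interval, $Q_{\omega_*}=Q_{\bar\eta}\le Q_\eta$.

We now identify the profile. Put
\[
g=g_0+2k\sum_{i=1}^n\big(\I_{g_i}(\omega_*)-\I_{g_i}(\xi)\big)_+\,g_i .
\]
For $\omega\in\cC(\eta_1)$ and $t\in(0,1)$, the convexity of the $g_i$ and the monotonicity of $s\mapsto s_+^2$ give
\[
\Psi(\omega_*+t(\omega-\omega_*))-\Psi(\omega_*)\le t\big(\I_g(\omega)-\I_g(\omega_*)\big)+O(t^2).
\]
Together with \eqref{lin}, this shows that $\omega_*$ minimizes the strictly convex functional $\I_g(\omega)-\beta\int_M\psi_*\omega$ on $\cC(\eta_1)$. Now $g':(a_1,b_1)\to\RR$ is a real analytic bijection with $g''>0$. Let $H$ be its inverse, and choose $\gamma$ so that $H(\beta\psi_*+\gamma)$ has mean $\bar\eta$. This function lies in $\cC(\eta_1)$ and minimizes $g(s)-(\beta\psi_*+\gamma)s$ pointwise, so it minimizes the same functional. Hence $\omega_*=H(\beta\psi_*+\gamma)$.
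\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Existence follows from Proposition \ref{analytic}. If $\E_0=\Eb$, the only minimal flow in $\cA$ is constant. So let $\E_0\ne\Eb$, and let $\omega_*\in\cA$ be minimal. If $\E_0<\Eb$, take $\zeta\in\cC(\omega_0)$ with $\E(\zeta)<\E_0$. If $\E_0>\Eb$, take $\zeta$ from Proposition \ref{nondeg}. Put $\eta_n=\omega_*+\frac1n(\zeta-\omega_*)\in\cC(\omega_0)$. In both cases $\E_0$ lies strictly between $\Eb$ and $\E(\eta_n)$. Proposition \ref{analytic} gives analytic minimal flows $\omega_n\preceq\eta_n$ with energy $\E_0$.

Along a subsequence, $\omega_n$ converges weak-$*$ to some $\omega_\infty\in\cA$, and $Q_{\omega_\infty}\le\liminf Q_{\eta_n}=Q_{\omega_*}$. Since $\omega_*$ is minimal, $\omega_\infty\sim\omega_*$, and $\omega_\infty$ is minimal too. The convergence is strong because
\[
\limsup\|\omega_n\|_{L^2}\le\lim\|\eta_n\|_{L^2}=\|\omega_\infty\|_{L^2}.
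\]
If $\E_0<\Eb$, both $\omega_\infty$ and $\omega_*$ minimize the energy on $\cC(\omega_*)$, so they are equal.
\end{proof}

\section{Minimal flows versus Casimir minimizers}\label{sec:conv}

This section contains the proof of Theorem \ref{thm3}.

\subsection{Discontinuous minimal flows}
\begin{proof}[Proof of Theorem \ref{thm3}(i)]
If $\omega_0$ is minimal, every Casimir is constant on $\cA$. If $\E_0=\Eb$, the only minimal flow is $\bar\omega_0$, which minimizes every convex Casimir.

In the remaining case, choose $\zeta\in\cC(\omega_0)$ such that $\E_0$ lies strictly between $\Eb$ and $\E(\zeta)$. Averaging over a fine partition, we may assume that $\zeta$ takes finitely many values. Let $\pm$ be the sign of $\E_0-\Eb$. Since $\cC(T_\lambda\zeta)=T_\lambda\cC(\zeta)$, the function $\lambda\mapsto\E_\pm(T_\lambda\zeta)$ is continuous. So $\E_\pm(\eta)=\E_0$ for some $\eta=T_\lambda\zeta$ with $0<\lambda<1$.

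Let $\omega\in\cC(\eta)$ have this energy. Then $\omega\in\cA$, and $\omega$ is minimal by Lemma \ref{extr}. Lemma \ref{linear} gives $\omega^\sharp=0$ on $\{m_\omega<m_\eta\}$, while $\omega^\sharp=\eta^\sharp$ a.e.\ on $\{m_\omega=m_\eta\}$. So $\omega$ takes finitely many values, and it is not constant because $\E_0\ne\Eb$. It has no continuous representative, and by Theorem \ref{thm1} it is not a Casimir minimizer.
\end{proof}

\subsection{Continuous minimal flows}
\begin{lemma}\label{inverse}
Let $\E_0\ne\Eb$, and let $\omega_*\in\cA$ be a minimal flow which is continuous in $M$, with infimum $a_*$ and supremum $b_*$. Put $v=\operatorname{sign}(\E_0-\Eb)\psi_*$. Then $p(c)=\sup\{v(y):\omega_*(y)<c\}$ is bounded and strictly increasing on $(a_*,b_*)$, and it extends to a strictly increasing function on $\RR$ such that
\begin{equation}\label{pinv}
p(\omega_*(x)-)\le v(x)\le p(\omega_*(x)+)\qquad\text{for all }x\in M.
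\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{extr}, $\omega_*$ maximizes $\int_Mv\zeta$ on $\cC(\omega_*)$. By Lemma \ref{transfer}, $\omega_*(x)>\omega_*(y)$ implies $v(x)\ge v(y)$. If equality held, $v$ would be constant on the open set $\{\omega_*(y)<\omega_*<\omega_*(x)\}$, and $\omega_*$ would vanish there. This is impossible, since $\omega_*$ takes all intermediate values. So $v(x)>v(y)$, and $p$ is strictly increasing. Set $p(c)=\inf v+c-a_*$ for $c\le a_*$ and $p(c)=\sup v+c-b_*$ for $c\ge b_*$. Then \eqref{pinv} follows from the definition of $p$ and the monotonicity just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Continuity is necessary by Theorem \ref{thm1}. Conversely, let $f$ be a primitive of the function $p$ of Lemma \ref{inverse}. It is strictly convex. For $\omega\in\cA$, \eqref{pinv} and \eqref{quad} give
\[
\I_f(\omega)-\I_f(\omega_*)\ge-\int_M\psi_*(\omega-\omega_*)=\E(\omega-\omega_*)\ge0 .
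\]
Density follows from Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(iii)]
Put $\cC'=\{\omega\in\cC(\omega_0):a_*\le\omega\le b_*\}$.

\noindent$\diamond$ \textsc{Necessity.} Let $\omega_*$ be $f$-minimal. By \eqref{subdiff} and \eqref{pinv}, $(\Phi+f)'=\beta p$ a.e.\ on $(a_*,b_*)$, where $\beta>0$. The measure $\Phi''$ vanishes on $(a_*,b_*)\setminus Z$, so $f''=\beta f_*''+\one_Zf''$ on $(a_*,b_*)$. Any $\omega\in\cA\cap\cC'$ satisfies $Q_\omega\le Q_{\omega_0}=Q_{\omega_*}$ on $Z$. By \eqref{taylor} on $[a_*,b_*]$,
\[
0\le\I_f(\omega)-\I_f(\omega_*)\le\beta\big(\I_{f_*}(\omega)-\I_{f_*}(\omega_*)\big).
\]

\noindent$\diamond$ \textsc{Sufficiency.} Since $Z$ is relatively closed with empty interior, Lemma \ref{inverse} shows that $f_*$ is strictly convex and Lipschitz. Extend it to a strictly convex function $f_0$ on $\RR$, and put
\[
f_k=f_0+k\dist(\cdot,[a_*,b_*]).
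\]
Let $\omega_k$ be $f_k$-minimal, with streamfunction $\psi_k$ and multiplier $\beta_k>0$. It suffices to show that $\omega_k\in\cC'$ for some $k$. Indeed, then $\I_{f_k}(\omega_k)=\I_{f_*}(\omega_k)\ge\I_{f_*}(\omega_*)=\I_{f_k}(\omega_*)$, so $\omega_*$ is $f_k$-minimal.

Let $\eta_*$ have mean $\bar\omega_0$ and take only the values $a_*$ and $b_*$. The concave function $\min\{m_{\omega_0},m_{\eta_*}\}$ equals $m_{\eta'}$ for a bounded function $\eta'$, and $\cC'=\cC(\eta')$. Take a nonzero bounded $h$ of mean zero, supported where $\omega_*$ lies in a compact interval contained in $(a_*,b_*)\setminus Z$. As in Lemma \ref{transfer}(b), $\omega_*\pm th\in\cC'$ for small $t$. By strict convexity, $\E_0<\E_+(\eta')$.

From $\I_{f_k}(\omega_k)\le\I_{f_0}(\omega_*)$ we get $\int_M\dist(\omega_k,[a_*,b_*])\to0$. Pass to a subsequence along which $\omega_k$ converges weak-$*$ to some $\omega_\infty$. Then $\omega_\infty\in\cC'$, and $\omega_\infty$ is a minimal flow with energy $\E_0$ by Lemma \ref{extr}(c). Proposition \ref{nondeg} gives $\zeta\in\cC'$ with $\int_M\psi_{\omega_\infty}(\zeta-\omega_\infty)>0$. By \eqref{lin},
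\[
\beta_k\int_M\psi_k(\zeta-\omega_k)\le\I_{f_k}(\zeta)-\I_{f_k}(\omega_k)\le\I_{f_0}(\zeta)-\I_{f_0}(\bar\omega_0),
\]
so the $\beta_k$ are bounded. If $\omega_k(x)>b_*$ for some $x$, apply \eqref{modulus} with a point $y$ where $\omega_k(y)\le\bar\omega_0<b_*$. This gives $k\le\beta_k\osc\psi_k$, which is false for large $k$. In the same way $\omega_k\ge a_*$ for large $k$.
\end{proof}

\subsection{A dipole which is beaten by monopoles}
\begin{proof}[Proof of Theorem \ref{thm3}(iv)]
Let $D$ be the disk of small area $\eps$ about a fixed point of $M$. Define the monopole
\[
\xi=\eps^{-1}\one_D-(|M|-\eps)^{-1}\one_{M\setminus D}.
\]
Let $\eta$ take each of the values $\pm\eps^{-1}$ on a set of area $\eps/2$, and each of the values $\pm(|M|-\eps)^{-1}$ on a set of area $(|M|-\eps)/2$. Let $\omega_d\sim\eta$ maximize the energy on $\cC(\eta)$. Then $\omega_d$ is a minimal flow of mean zero, and
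\begin{equation}\label{avg}
\I_g(\omega_d)=\tfrac12\big(\I_g(\xi)+\I_g(-\xi)\big)\qquad\text{for every function }g.
\end{equation}

\noindent$\diamond$ \textsc{Step 1: the energies.} The Green's function satisfies $0\le G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}M}{|x-y|}$, and near the center of $D$ it differs from $\frac1{2\pi}\log\frac1{|x-y|}$ by a bounded function. Below, $C$ depends only on $M$. A function bounded by $2/|M|$ has a streamfunction bounded by $C$. Hence
\[
\E(\xi)\ge\frac1{8\pi}\log\frac1\eps-C.
\]
Write $\omega_d=w_+-w_-+w_0$, where $|w_0|\le2/|M|$ and each of $w_\pm$ is $\eps^{-1}$ times the indicator of a set of area $\eps/2$. Comparison with a disk of this area centered at $x$ gives $\psi_{w_\pm}(x)\le\frac1{8\pi}\log\frac1\eps+C$. As $\int_Mw_\pm=\frac12$ and $G\ge0$,
\[
\E(\omega_d)\le\E(w_+)+\E(w_-)+C\le\frac1{16\pi}\log\frac1\eps+C.
\]
Fix $\eps<|M|/2$ so small that $\E(\omega_d)=\lambda^2\E(\xi)$ with $0<\lambda<1$, and put $c_M=\eps^2\E(\omega_d)/(4|M|^2)$.

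\noindent$\diamond$ \textsc{Step 2: the open set.} Let $\omega_0$ be as in the statement, and choose $\tau>0$ with $\tau^2\E(\omega_d)=\E_0$. Then $R:=\tau/\eps\le\|\omega_0\|_{L^1}/(2|M|)$. By \eqref{ball}, the minimal flow $\omega_*=\tau\omega_d$ and the two monopoles $\pm\lambda\tau\xi$ all belong to $\cA$. They are not all equimeasurable, so $\omega_0$ is not minimal. Define
\[
\mathcal U=\{\omega\in\cA:Q_\omega>Q_{\lambda\omega_*}\text{ on }[-\lambda R,\lambda R]\}.
\]
The function $Q_\omega(c)$ is weak-$*$ lower semicontinuous in $\omega$ and uniformly Lipschitz in $c$, so $\mathcal U$ is relatively open. By \eqref{strict} it contains $\omega_*$, and hence every rearrangement of $\omega_*$ in $\cA$. By Theorem \ref{thm2} it contains analytic minimal flows.

Let $\omega\in\mathcal U$. Outside $[-\lambda R,\lambda R]$ we have $Q_{\lambda\omega_*}=Q_0\le Q_\omega$. So $\lambda\omega_*\preceq\omega$ and $\lambda\omega_*\not\sim\omega$. For every strictly convex $f$, \eqref{taylor} and \eqref{avg} give
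\[
\I_f(\omega)>\I_f(\lambda\omega_*)=\tfrac12\big(\I_f(\lambda\tau\xi)+\I_f(-\lambda\tau\xi)\big)\ge\min_{\cA}\I_f .
\]
Thus $\mathcal U$ contains no Casimir minimizer.
\end{proof}

\appendix

\section{Two examples with vortex patches}\label{app}

In both examples $f(s)=s^2/2$. The orbit of a patch is connected and weak-$*$ dense in its closure, so patches of a given area realize every energy in $(\E_-,\E_+)$.

\subsection{Lipschitz regularity is optimal}
Let $\omega_0=\one_A$, with $0<|A|<|M|$ fixed. We claim that if $\E_0<\E_+(\omega_0)$ is close enough to $\E_+(\omega_0)$, then no $f$-minimal flow $\omega_*$ is $C^1$ in $M$.

On $[0,1]$ the function $Q_{\omega_0}$ is affine, while $Q_{\omega_*}$ is convex, has the same endpoint values, and is different from it. So $Q_{\omega_*}<Q_{\omega_0}$ on $(0,1)$. Hence $\Phi$ is affine in Theorem \ref{thm1}(ii), and
\[
\omega_*=\min\{1,(\beta\psi_*+\gamma)_+\},\qquad\beta>0.
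\]
Suppose that $0\le\beta\psi_*+\gamma\le1$ throughout $M$. Then $\beta\le1/\max\psi_*\le|A|/(2\E_0)$, which bounds the Lipschitz norm of $\omega_*$. If this occurred along a sequence $\E_0\uparrow\E_+(\omega_0)$, a subsequence would converge uniformly to a continuous energy maximizer. This contradicts Lemma \ref{extr}(a).

So $\beta\psi_*+\gamma$ crosses $0$ or $1$, at some level $\psi_*=t$ with $0<t<\max\psi_*$. Take a disk in $\{\psi_*>t\}$ whose boundary touches $\{\psi_*=t\}$. As $\psi_*\in C^2(M)$ is superharmonic, Hopf's lemma gives $\nabla\psi_*\neq0$ at the touching point. There $\omega_*$ is not differentiable.

\subsection{The energy must be linearized}
Let $\omega_0$ take the values $\pm1$ on sets of equal area, so that $\cC(\omega_0)=\{|\omega|\le1,\ \bar\omega=0\}$. Let $\Lambda$ be the minimum of $\|\omega\|_{L^2}^2/(2\E(\omega))$ over nonzero functions of mean zero. It exceeds the first Dirichlet eigenvalue $\lambda_1$, because the first eigenfunction has one sign. A minimizer solves $\omega=\Lambda\psi_\omega+{\rm const}$, so it is bounded, nonconstant and real analytic in $M$. For small $\E_0$, a suitable multiple $\omega_*$ of it satisfies $\|\omega_*\|_{L^\infty}<1$ and is $f$-minimal.

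Suppose that $\omega_*$ minimizes \eqref{DDfunc} on $\{|\omega|\le1\}$, with $\alpha\ge0$. Put $g(s)=\Phi(s)+\alpha f(s)+\gamma s$. The first variation gives $\beta\psi_*\in\partial g(\omega_*)$, so $g''=\beta/\Lambda$ in the interior of the range of $\omega_*$. Hence $\beta/\Lambda\ge\alpha$, and $\beta>0$ since $(\alpha,\beta)\neq(0,0)$.

Let $h$ be the first eigenfunction, multiplied by the indicator of the set where $\omega_*$ is at distance more than $\delta$ from its extreme values. The level sets of $\omega_*$ are null, so $\|h\|_{L^2}^2/(2\E(h))\to\lambda_1<\Lambda$ as $\delta\to0$. For small $\delta$ and then small $t\ne0$, replacing $\omega_*$ by $\omega_*+th$ changes the functional by
\[
\beta t^2\Big(\frac{\|h\|_{L^2}^2}{2\Lambda}-\E(h)\Big)<0 ,
\]
which is a contradiction.

\end{document}
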